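\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\inv}{^{-1}}
\newcommand{\FN}{F_N}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\def\bar{\overline}
\def\tilde{\widetilde}
\def\hat{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{propdual}{Proposition~\ref{prop:duality}}

\numberwithin{equation}{section}

\begin{document}

\title{Botany of irreducible automorphisms without indices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Coulbois--Hilion classification of iwip
outer automorphisms of the free group. The computation of indices is
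replaced by a contraction argument in the product of the attracting
and repelling trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FN$ be the free group of rank $N\geq 2$. An outer automorphism
$\Phi$ of $\FN$ is called \textbf{iwip} when no conjugacy class of
nontrivial proper free factors is periodic under $\Phi$. It is
\textbf{toroidal} when some nontrivial conjugacy class of elements is
periodic, and \textbf{atoroidal} otherwise. Bestvina and
Handel~\cite{bh} showed that an iwip is toroidal exactly when it is
\textbf{geometric}, that is, induced by a pseudo-Anosov homeomorphism
of a surface with boundary.

An iwip $\Phi$ has an attracting tree $T_\Phi$ and a repelling tree
$T_{\Phi\inv}$ in the boundary of outer space~\cite{ll}. In the
pseudo-Anosov case they are dual to the two invariant foliations and
look alike. In general they may differ, in two respects.

First, a tree may or may not be \textbf{geometric}, that is, dual to a
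measured foliation on a finite $2$-complex. The iwip $\Phi$ is
\textbf{parageometric} when $T_\Phi$ is geometric and $\Phi$ is not.
Guirardel~\cite{guir} and Handel and Mosher~\cite{hm} proved that the
two trees are simultaneously geometric only when $\Phi$ is geometric.

Second, Levitt and Lustig~\cite{ll} attach to each of these trees $T$
a map $\CQ:\partial\FN\to\bar T\cup\partial T$, where $\bar T$ is the
metric completion. The points of $\bar T$ whose fiber has more than
one element form the \textbf{limit set} $\Omega$. Coulbois and
Hilion~\cite{ch-rips} say that $T$ has \textbf{surface type} if
$T\subseteq\Omega$, and \textbf{Levitt type} if $\Omega$ is totally
disconnected. They name the four combinations as follows.
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & geometric & not geometric\\
\hline\hline
surface type & \textbf{surface} & \textbf{pseudo-surface}\\
\hline
Levitt type & \textbf{Levitt} & \textbf{pseudo-Levitt}\\
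\hline
\end{tabular}
\end{center}

Our purpose is to give a simpler proof of the main result
of~\cite{ch-botany}.

\begin{thmmain}[Coulbois--Hilion]
Every iwip outer automorphism $\Phi$ of $\FN$ falls into exactly one
of the following cases.
\begin{enumerate}
\item Both $T_\Phi$ and $T_{\Phi\inv}$ are surface trees.
\item $T_\Phi$ is Levitt and $T_{\Phi\inv}$ is pseudo-surface.
\item $T_\Phi$ is pseudo-surface and $T_{\Phi\inv}$ is Levitt.
\item Both $T_\Phi$ and $T_{\Phi\inv}$ are pseudo-Levitt.
\end{enumerate}
Case (1) holds if and only if $\Phi$ is geometric, or equivalently
toroidal. Case (2) holds if and only if $\Phi$ is parageometric, and
case (3) if and only if $\Phi\inv$ is parageometric.
\end{thmmain}

The original proof identifies the geometric index of $T_\Phi$ with the
$\CQ$-index of $T_{\Phi\inv}$, by comparing both with the index of a
rotationless power of $\Phi$. It relies on the index theories of
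\cite{gl} and \cite{gjll}, on the indecomposability of $T_\Phi$, and
on the Rips machine for compact trees developed in~\cite{ch-rips}. We
use none of these tools. In particular we do not reprove the equality
of the indices, which is of independent interest.

For an atoroidal iwip we work in the product
$\bar T_\Phi\times\bar T_{\Phi\inv}$. Pairs of boundary points
identified in the second tree give horizontal lines, whose union we
call $Z_+$. Pairs identified in the first tree give vertical lines,
whose union we call $Z_-$. The Theorem rests on:

\begin{propdual}
For an atoroidal iwip $\Phi$, the following are equivalent:
\begin{enumerate}[(a)]
\item $T_\Phi$ is geometric;
\item $T_{\Phi\inv}$ has surface type;
\item $Z_-\subseteq Z_+$.
\end{enumerate}
\end{propdual}

Condition (a) puts $Z_-$ at bounded vertical distance from $Z_+$, and
condition (b) puts it at bounded horizontal distance. Now $\Phi$
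preserves both sets and contracts the vertical direction, while
$\Phi\inv$ contracts the horizontal one. In either case the distance
must be zero.

Guirardel~\cite[Section~9]{guir} already used the action of $\Phi$ on
this product, to study the core of the two trees. In the parageometric
case, Handel and Mosher~\cite{hm} found the lamination of $\Phi\inv$
inside a foliated complex dual to $T_\Phi$, which is close in spirit
to the implication (a)$\Rightarrow$(c). The preliminary results of
Sections~\ref{sec:mixing}, \ref{sec:limit} and \ref{sec:proper} are
known. We credit them where they appear, and we include direct proofs.
To our knowledge, the contribution of this paper is condition (c) and
the argument of Sections~\ref{sec:lines} and \ref{sec:duality}.

We take for granted the train-track description of $T_\Phi$, bounded
backtracking, the existence and continuity of $\CQ$, and the
hyperbolicity of atoroidal automorphisms. As in~\cite{ch-botany}, we
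also quote the theorem of Bestvina and Handel on toroidal iwips, and
that of Guirardel and Handel--Mosher. The latter is needed only for
the last two sentences of the Theorem.

\section{Mixing of the attracting tree}\label{sec:mixing}

In this Section and the next, $\Phi$ is an iwip, $\phi$ is an
automorphism in the class $\Phi$, and $T=T_\Phi$. The action of $\FN$
on $T$ is minimal and very small, with dense orbits. We fix a basis
$A$ of $\FN$, and write $|g|$ for the word length. A \textbf{finite
subtree} is the convex hull of finitely many points. For subsets
$E,E'$ of a space on which $\FN$ acts, we write
\[
E\prec E'
\]
when finitely many translates of $E'$ cover $E$. This relation is
transitive.

\subsection{Train-track description of $T$}

The following facts come from \cite[Theorem~1.7]{bh} and
\cite[Section~2]{gjll}. There are a metric simplicial tree $\tilde G$
with a free cocompact action of $\FN$, a continuous map
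$f:\tilde G\to\tilde G$, a continuous equivariant surjection
$p:\tilde G\to T$, and a bijective homothety $H$ of $T$ of ratio
$\lambda>1$, such that
\[
f(gw)=\phi(g)f(w),\qquad H(gx)=\phi(g)H(x),\qquad p\circ f=H\circ p.
\]
For $n\geq 0$, the map $f^n$ stretches each edge $e$ by the factor
$\lambda^n$ onto a segment $f^n(e)$, and $p$ is isometric on this
segment. For large $n$, each $f^n(e)$ contains a translate of every
edge.

We fix a vertex $v$ of $\tilde G$ and put $o=p(v)$. The map $p$, and
the orbit map $g\mapsto go$ from the Cayley tree to $T$, have
\textbf{bounded backtracking} \cite[Section~3]{gjll}. This means that,
for some constant $\beta$, the image of any segment lies within
distance $\beta$ of the segment joining the images of its endpoints.

\subsection{Mixing}

Consider the finite subtree
\[
D=\bigcup_{a\in A^{\pm 1}}[o,ao].
\]
Its translates cover $T$, by minimality. A subset $E$ of $T$ satisfies
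$E\prec D$ exactly when it lies in a finite subtree.

The next Lemma is the well-known mixing property of $T$, a weak form
of the indecomposability proved in~\cite{ch-botany}.

\begin{lem}\label{lem:mixing}
Every nondegenerate arc $I$ of $\bar T$ satisfies $D\prec I$.
\end{lem}

\begin{proof}
The interior of $I$ lies in $T$, and each segment of $T$ is covered by
the images of finitely many edges of $\tilde G$. After shrinking $I$,
we may thus assume that $I=p(I')$, with $I'$ a nondegenerate subarc of
an edge. For large $n$ the segment $f^n(I')$ contains an edge, and for
larger $n$ it contains a translate of every edge. As
$H^n(I)=p(f^n(I'))$, we then have $H^n(D)\prec H^n(I)$. Apply
$H^{-n}$.
\end{proof}

\section{Limit set of the attracting tree}\label{sec:limit}

\subsection{The map $\CQ$}

Let $\hat T=\bar T\cup\partial T$. A \textbf{direction} at a point
$x$ is a component of $\hat T\ssm\{x\}$. Directions and their
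complements are convex. We always give $\hat T$ the \textbf{observers'
topology}, generated by the directions, and we give $\bar T$ the
metric topology. The space $\hat T$ is compact, connected and
Hausdorff, and the inclusion $\bar T\to\hat T$ is
continuous~\cite[Section~1]{chl-obs}.

The map $\CQ:\partial\FN\to\hat T$ is a continuous equivariant
surjection. For every $x\in T$, it extends the orbit map
$g\mapsto gx$ continuously to $\FN\cup\partial\FN$ (see \cite{ll},
\cite[Section~2]{chl-obs} and \cite[Section~2]{chl-heart}). Passing to
the limit in $H(go)=\phi(g)H(o)$, we get
\begin{equation}\label{eq:QH}
\CQ\circ\partial\phi=H\circ\CQ.
\end{equation}
We also write $\CQ(g)=go$ for $g\in\FN$.

\begin{lem}\label{lem:closed}
Let $r\geq 0$. The triples $(x,P,P')$ such that $[P,P']$ passes within
distance $r$ of $x$ form a closed subset of
$\bar T\times\hat T\times\hat T$.
\end{lem}

\begin{proof}
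Take a triple outside this set. Choose a point $y$ with $d(x,y)>r$ in
the interior of the arc joining $x$ to $[P,P']$. The direction at $y$
containing $P$ and $P'$ is open and convex, and it is at distance
$d(x,y)$ from $x$. Hence all nearby triples are outside the set too.
\end{proof}

It follows that bounded backtracking passes to the boundary. If $g$ is
a vertex of the geodesic of the Cayley tree joining
$\xi,\xi'\in\FN\cup\partial\FN$, then
\begin{equation}\label{eq:bbt}
[\CQ(\xi),\CQ(\xi')]\text{ passes within distance $\beta$ of }go.
\end{equation}

For $a\in A^{\pm1}$, let $U_a\subseteq\partial\FN$ be the set of
infinite reduced words beginning with $a$, and let $U'_a$ be its
complement. Following~\cite{chl-heart}, we consider the part of the
limit set seen from the origin:
\[
C=\bigcup_{a\in A^{\pm1}}C_a,\qquad\text{where }
C_a=\CQ(U_a)\cap\CQ(U'_a).
\]
The closed sets $\CQ(U_a)$ and $\CQ(U'_a)$ cover the connected space
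$\hat T$, so $C_a$ is nonempty. By~\eqref{eq:bbt}, $C$ lies in the
ball of radius $\beta$ about $o$. It is thus a closed bounded subset
of $\bar T$. If $X\neq X'$ and $\CQ(X)=\CQ(X')=y$, then $y\in gC$ for
every vertex $g$ of the line joining $X$ to $X'$. In particular
\[
\Omega=\FN\cdot C\qquad\text{and}\qquad C_a\subseteq C\cap aC.
\]

We now show that having surface type and being geometric are the two
opposite covering relations between $C$ and $D$.

\subsection{Surface type}

The dichotomy below is proved for all indecomposable trees in
\cite[Proposition~5.14]{ch-rips}. For $T_\Phi$ it follows from Baire's
theorem.

\begin{prop}\label{prop:surface}
The tree $T$ has surface type if and only if $D\prec C$. Otherwise it
has Levitt type. It cannot have both types.
\end{prop}

\begin{proof}
If $D\prec C$, then $T\subseteq\Omega$. If $T\subseteq\Omega$, then
$\Omega$ is not totally disconnected. Finally, suppose that $\Omega$
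is not totally disconnected. Connected subsets of $\bar T$ are convex,
so $\Omega$ contains a nondegenerate arc. This arc is covered by the
countably many closed sets $gC$, one of which must contain a
nondegenerate subarc $I$. Lemma~\ref{lem:mixing} gives
$D\prec I\prec C$.
\end{proof}

\subsection{Geometric trees}

We use the description of geometric trees of Gaboriau and
Levitt~\cite{gl}; see also \cite{lp} and \cite[Section~3]{chl-heart}.
Let $K$ be a finite subtree of $T$ that meets $aK$ for every $a\in A$.
Take disjoint copies of the trees $gK$, and glue the copies of $gK$
and $gaK$ along $gK\cap gaK$. This produces an $\R$-tree $T_K$, dual
to a foliated band complex, and a map from $T_K$ onto $T$. The tree
$T$ is geometric when this map is an isometry for some $K$. Segments
of $T_K$ are covered by finitely many copies, so the map is an
isometry exactly when it is injective, that is, when
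\begin{equation}\label{eq:geom}
gK\cap g'K\subseteq uK\quad\text{for all $g,g'\in\FN$ and all vertices
$u$ between $g$ and $g'$.}
\end{equation}

The following criterion is due to Coulbois, Hilion and Lustig
\cite[Corollary~6.1]{chl-heart}.

\begin{prop}\label{prop:geometric}
The tree $T$ is geometric if and only if $C\prec D$.
\end{prop}

\begin{proof}
Suppose that $K$ satisfies~\eqref{eq:geom}, and let $a\in A^{\pm1}$.
Let $S$ be the union of the trees $gK$ with $g$ beginning with $a$,
and let $S'$ be the union of the trees $gK$ for all other $g$. Both
sets are convex and meet $K$, and $S\cap S'\subseteq K$
by~\eqref{eq:geom}. Their closures in $\hat T$ contain $\CQ(U_a)$ and
$\CQ(U'_a)$ respectively. Let $x\in\hat T\ssm K$, let $y$ be its
projection on $K$, and let $V$ be the direction at $y$ containing $x$.
If both $S$ and $S'$ met $V$, they would share a nondegenerate initial
segment of $[y,x]$, contradicting $S\cap S'\subseteq K$. So the open
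set $V$ misses one of them, and $x\notin C_a$. This proves
$C\subseteq K\prec D$.

Conversely, suppose that $C\prec D$. The convex hull $K$ of the closed
set $C$ is then a finite subtree of $T$. It meets each $aK$, because
$C_a\subseteq C\cap aC$. By translation and induction on length,
\eqref{eq:geom} will follow if we show that $K\cap gK\subseteq aK$
whenever $g$ begins with the letter $a$.

Each point of $C$ has two preimages under $\CQ$ with different first
letters. At least one of them lies in $U'_a$, and at least one of them
is sent into $U_a$ by $g$. Hence
\[
C\subseteq\CQ(U'_a)\qquad\text{and}\qquad gC\subseteq\CQ(U_a).
\]
Let $x\notin aK$, and let $V$ be the direction containing $x$ at the
projection of $x$ on $aK$. The connected set $V$ is covered by the
closed sets $\CQ(U_a)$ and $\CQ(U'_a)$, and it misses their
intersection $C_a\subseteq aK$. So it misses one of them, and thus it
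misses $C$ or $gC$. As its complement is convex, $V$ misses $K$ or
$gK$. Therefore $x\notin K\cap gK$.
\end{proof}

\section{Product of the attracting and repelling trees}\label{sec:product}

Throughout this Section the iwip $\Phi$ is atoroidal. We apply the
previous Sections to $\phi$ and to $\phi\inv$, and mark the resulting
objects with the subscripts $+$ and $-$. Thus $T_+=T_\Phi$,
$T_-=T_{\Phi\inv}$, and both ratios $\lambda_+$ and $\lambda_-$ exceed
$1$. We take the same constant $\beta$ for the two trees.

The group $\FN$ acts diagonally on $W=\bar T_+\times\bar T_-$, which
we equip with the sum of the two metrics. The first factor is
\textbf{horizontal} and the second is \textbf{vertical}. The
homeomorphism
\[
h=(H_+,H_-\inv)
\]
of $W$ multiplies horizontal lengths by $\lambda_+$ and divides
vertical lengths by $\lambda_-$.

\subsection{Properness}\label{sec:proper}

Discreteness of the action on $W$ goes back to Levitt and Lustig (see
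\cite[Theorem~9.1]{guir}), and Kapovich and Lustig~\cite{kl} proved a
quantitative version. We deduce what we need from the following
theorem, proved in \cite{bfh} for iwips and in
\cite[Theorem~1.1]{brink} in general: since $\phi$ is atoroidal, there
are $M\geq1$ and $\mu>1$ such that
\begin{equation}\label{eq:hyp}
\max\bigl(|\phi^M(g)|,|\phi^{-M}(g)|\bigr)\geq\mu|g|
\quad\text{for all }g\in\FN.
\end{equation}
Let $g\neq1$, and suppose for instance that $|\phi^M(g)|\geq\mu|g|$.
Then \eqref{eq:hyp} applied to $\phi^M(g)$ forces
$|\phi^{2M}(g)|\geq\mu|\phi^M(g)|$, and so on. Hence, by increasing
$M$, we can make $\mu$ as large as we wish.

\begin{lem}\label{lem:proper}
If $B$ and $B'$ are bounded subsets of $W$, then $gB$ meets $B'$ for
only finitely many $g\in\FN$.
\end{lem}

\begin{proof}
We first work in $T_+$ and omit the subscript. Let $g\in\FN$, and let
$m$ be the number of edges of $[v,gv]$. The segment
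$J=[f^n(v),f^n(gv)]$ is covered by the images under $f^n$ of these
edges. So it splits into at most $m$ consecutive pieces, on each of
which $p$ is isometric. For $w'\in[w,w'']$, bounded backtracking gives
\[
d(p(w),p(w'))+d(p(w'),p(w''))\leq d(p(w),p(w''))+2\beta.
\]
Using this once at each subdivision point, we find that the length of
$J$ is at most $\lambda^n d(o,go)+2\beta m$. Since
$f^n(gv)=\phi^n(g)f^n(v)$, it follows that
\[
d(v,\phi^n(g)v)\leq 2\beta m+\lambda^n d(o,go)+2d(v,f^n(v)).
\]
The action on $\tilde G$ is free and cocompact, so $m$ and $d(v,gv)$
are comparable to $|g|$, uniformly in $g$. The same argument applies
to $T_-$. We obtain constants $\kappa_n$, and a constant $\kappa$
\emph{independent of $n$}, such that for all $g$ and all $n\geq0$
\[
|\phi^{\pm n}(g)|\leq\kappa|g|+\kappa_n\bigl(1+d(o_\pm,go_\pm)\bigr).
\]
Choose $M$ so that \eqref{eq:hyp} holds with $\mu=\kappa+1$. Then
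\[
|g|\leq\kappa_M\bigl(1+d(o_+,go_+)+d(o_-,go_-)\bigr),
\]
and the right-hand side is bounded when $gB$ meets $B'$.
\end{proof}

\subsection{Horizontal and vertical lines}\label{sec:lines}

Let $Z_+$ be the set of points $(x,y)\in W$ for which there are
distinct $X,X'\in\partial\FN$ with
\[
x\in[\CQ_+(X),\CQ_+(X')]\qquad\text{and}\qquad
y=\CQ_-(X)=\CQ_-(X').
\]
Symmetrically, let $Z_-$ be the set of points $(x,y)\in W$ for which
there are distinct $X,X'$ with
\[
x=\CQ_+(X)=\CQ_+(X')\qquad\text{and}\qquad
y\in[\CQ_-(X),\CQ_-(X')].
\]
Both sets are invariant under $\FN$. By~\eqref{eq:QH}, they are also
invariant under $h^{\pm1}$.

\begin{lem}\label{lem:Z}
The set $Z_+$ has the following properties.
\begin{enumerate}[(i)]
\item It is covered by the translates of $D_+\times C_-$.
\item It is closed in $W$.
\item It has a bounded subset $B_+$ whose projections to the two
factors contain $D_+$ and $C_-$ respectively.
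\end{enumerate}
The same holds for $Z_-$, with $C_+\times D_-$ in place of
$D_+\times C_-$, and with a bounded subset $B_-$ whose projections
contain $C_+$ and $D_-$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $Z_+$.

(i) Let $X\neq X'$ satisfy $\CQ_-(X)=\CQ_-(X')=y$, and let
$(g_i)_{i\in\Z}$ be the vertices of the line from $X'$ to $X$. For all
$i$ we have $y\in g_iC_-$, so the points $g_io_-$ stay within $\beta$
of $y$. By Lemma~\ref{lem:proper}, the points $g_io_+$ leave every
bounded set as $|i|\to\infty$. For $i\geq0$ they lie within $\beta$ of
$[g_0o_+,\CQ_+(X)]$, by~\eqref{eq:bbt}. Hence $\CQ_+(X)$ belongs to
$\partial T_+$, and similarly so does $\CQ_+(X')$. By~\eqref{eq:bbt}
again, $[\CQ_+(X),\CQ_+(X')]$ passes within $\beta$ of $g_0o_+$, so it
is a bi-infinite line.

A point $x\in\bar T_+$ of this line separates its two ends. It
therefore separates $g_{-i}o_+$ from $g_io_+$ for large $i$, and lies
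in some segment $[g_jo_+,g_{j+1}o_+]$. Thus
$(x,y)\in g_j(D_+\times C_-)$.

(ii) Let $z_k\in Z_+$ converge to $(x,y)$, and let $X_k,X'_k$ be a
pair defining $z_k$. We have just seen that
$z_k\in u_k(D_+\times C_-)$ for some vertex $u_k$ of the line joining
$X_k$ to $X'_k$. By Lemma~\ref{lem:proper}, the $u_k$ take finitely
many values. Along a subsequence, these lines have a common vertex,
and their ends converge to distinct points $X$ and $X'$. The
continuity of $\CQ_-$ gives $\CQ_-(X)=\CQ_-(X')=y$. The continuity of
$\CQ_+$ and Lemma~\ref{lem:closed} with $r=0$ give
$x\in[\CQ_+(X),\CQ_+(X')]$.

(iii) If $y\in C_-$, we can choose $X$ and $X'$ in (i) with $g_0=1$.
Then $Z_+$ contains a point $(x,y)$ with $d(x,o_+)\leq\beta$. These
points form a bounded set which projects onto $C_-$. Moreover $C_-$ is
nonempty, so $Z_+$ contains a nondegenerate horizontal arc. By
Lemma~\ref{lem:mixing}, the projections of finitely many translates of
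this arc cover $D_+$. Adding these translates gives $B_+$.
\end{proof}

\subsection{Duality}\label{sec:duality}

\begin{prop}\label{prop:duality}
For an atoroidal iwip $\Phi$, the following are equivalent:
\begin{enumerate}[(a)]
\item $T_\Phi$ is geometric;
\item $T_{\Phi\inv}$ has surface type;
\item $Z_-\subseteq Z_+$.
\end{enumerate}
\end{prop}

\begin{proof}
By Propositions~\ref{prop:geometric} and \ref{prop:surface}, condition
(a) means $C_+\prec D_+$, and condition (b) means $D_-\prec C_-$.

Assume (c). The bounded set $B_-$ lies in $Z_+$, so it is covered by
translates of $D_+\times C_-$. By Lemma~\ref{lem:proper}, finitely
many suffice. Projecting the relation $B_-\prec D_+\times C_-$ to the
two factors gives (a) and (b).

Assume (a). Finitely many translates of $B_+$ form a bounded subset of
$Z_+$ whose first projection contains $C_+$. Hence, for some $R$, every
point of the bounded set $C_+\times D_-$ is joined to $Z_+$ by a
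vertical segment of length at most $R$. The translates of
$C_+\times D_-$ cover $Z_-$, so the same is true of every point of
$Z_-$. Given $z\in Z_-$, take such a segment at $h^{-n}(z)$ and apply
$h^n$. This gives
\[
d(z,Z_+)\leq R\,\lambda_-^{-n}\quad\text{for all }n\geq0.
\]
As $Z_+$ is closed, it contains $z$. This proves (c).

Assume (b). Now finitely many translates of $B_+$ form a bounded
subset of $Z_+$ whose second projection contains $D_-$. As before, for
some $R$, every point of $Z_-$ is joined to $Z_+$ by a horizontal
segment of length at most $R$. Given $z\in Z_-$, take such a segment
at $h^n(z)$ and apply $h^{-n}$. This gives
$d(z,Z_+)\leq R\,\lambda_+^{-n}$ for all $n\geq 0$, and again (c)
follows.
\end{proof}

\section{Classification of iwip automorphisms}\label{sec:classification}

\begin{thm}[Coulbois--Hilion]\label{thm:main}
Every iwip outer automorphism $\Phi$ of $\FN$ falls into exactly one
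of the following cases.
\begin{enumerate}
\item Both $T_\Phi$ and $T_{\Phi\inv}$ are surface trees.
\item $T_\Phi$ is Levitt and $T_{\Phi\inv}$ is pseudo-surface.
\item $T_\Phi$ is pseudo-surface and $T_{\Phi\inv}$ is Levitt.
\item Both $T_\Phi$ and $T_{\Phi\inv}$ are pseudo-Levitt.
\end{enumerate}
Case (1) holds if and only if $\Phi$ is geometric, or equivalently
toroidal. Case (2) holds if and only if $\Phi$ is parageometric, and
case (3) if and only if $\Phi\inv$ is parageometric.
\end{thm}

\begin{proof}
The four cases exclude each other. Suppose first that $\Phi$ is
toroidal. By \cite[Theorem~4.1]{bh}, it is induced by a pseudo-Anosov
homeomorphism of a compact surface $\Sigma$ with boundary. Each of the
two trees $T$ is then dual to a measured geodesic lamination on
$\Sigma$, and is geometric. We recall why it has surface type. Let
$q:\tilde\Sigma\to T$ be the continuous equivariant projection. Any
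$x\in T$ is the image of a leaf. Let $X\in\partial\FN$ be an end of
this leaf. By cocompactness, there are points $w_k$ of the leaf tending
to $X$, and elements $g_k\in\FN$, such that $g_k\inv w_k$ converges to
a point $w$. Then $g_k\to X$ and $g_kq(w)\to x$, so $\CQ(X)=x$. The
leaf has two ends, so $x\in\Omega$. We are in case (1).

Suppose now that $\Phi$ is atoroidal. Apply
Proposition~\ref{prop:duality} to $\Phi$ and to $\Phi\inv$, and use
Proposition~\ref{prop:surface}. Each of the two trees has surface type
if the other is geometric, and Levitt type if the other is not. We are
thus in case (1), (2), (3) or (4) according as both trees, only
$T_\Phi$, only $T_{\Phi\inv}$, or neither is geometric.

Finally, both trees are geometric if and only if $\Phi$ is geometric,
by \cite{guir} or \cite[Corollary~3]{hm}. This identifies case (1).
Cases (2) and (3) then follow from the definition of a parageometric
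automorphism.
\end{proof}

\subsection{Summary}

For an atoroidal iwip, the species can be read from the relative
position of $Z_+$ and $Z_-$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Automorphism & $T_\Phi$ & $T_{\Phi\inv}$ & Position in the product\\
\hline\hline
$\Phi$ parageometric & Levitt & pseudo-surface & $Z_-\subsetneq Z_+$\\
\hline
$\Phi\inv$ parageometric & pseudo-surface & Levitt & $Z_+\subsetneq Z_-$\\
\hline
$\Phi$ pseudo-Levitt & pseudo-Levitt & pseudo-Levitt & no inclusion\\
\hline
\end{tabular}
\end{center}

\end{document}
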